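\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\les}{\lesssim}
\newcommand{\ld}{\lambda}\newcommand{\s}{\sigma}\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}\newcommand{\dl}{\delta}\newcommand{\kk}{\kappa}
\newcommand{\al}{\alpha}\newcommand{\ft}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
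\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Focusing log-correlated Gibbs measures]
{Exact asymptotics for focusing Gibbs measures with log-correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the frequency-truncated Gibbs measure on $\T^d$ with a log-correlated base field, a focusing quartic interaction, and a Wick-ordered $L^2$-cutoff. Oh, Seong, and Tolomeo found the leading term of the logarithm of its partition function. We determine the partition function itself up to a factor $1+o(1)$, in every dimension and for every coupling constant and cutoff size. The exponent is a deterministic maximum, which we expand in a convergent series with a power-saving error. For $d\le 2$ we evaluate it up to $o(1)$. We also identify the truncated measure in total variation: it consists of one bubble at a uniformly distributed point and a small Gaussian background.
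\end{abstract}
\maketitle

\section{Introduction}

\subsection{Focusing log-correlated Gibbs measures}
Equip $\T^d=(\R/2\pi\Z)^d$ with the normalized Lebesgue measure. The log-correlated Gaussian field $\mu$ is the law of
\[
u=\sum_{n\in\Z^d}\frac{g_n}{\jb n^{d/2}}e_n,\qquad e_n=e^{in\cdot x},\quad \jb n=(1+|n|^2)^{1/2},
\]
where the $g_n$ are standard complex Gaussian variables, independent except that $g_{-n}=\overline{g_n}$. Let $\pi_N$ be the projection onto the frequencies $|n|\le N$, and set $u_N=\pi_Nu$ and $\s_N=\sum_{|n|\le N}\jb n^{-d}\asymp\log N$. Throughout, $\ld>0$ and $K>0$ are fixed. The truncated Gibbs measure is the probability measure
\[
d\rho_N=Z_{K,N}^{-1}\ind_{\{|\|u_N\|_{L^2}^2-\s_N|\le K\}}e^{R_N(u)}d\mu,\qquad
R_N(u)=\frac\ld4\int_{\T^d}\big(u_N^4-6\s_Nu_N^2+3\s_N^2\big)dx .
\]

Brydges and Slade \cite{BS} showed that the focusing measure is not normalizable when $d=2$. Oh, Seong, and Tolomeo \cite[Theorem 1.4]{OST} extended this to all $d$ and proved
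\begin{equation}\label{old}
\log Z_{K,N}=\frac{\ld C_B}{4}N^d\s_N^2\,(1+o(1)),
\end{equation}
where $C_B$ is the best constant in Bernstein's inequality from $L^2$ to $L^4$ for the unit ball. Later work gave leading-order rates for smoother base fields \cite{GLLOW}, and the order of the critical coupling when $\ld$ tends to zero with $N$ \cite{GOTT,GW}. We know of no refinement of \eqref{old}. Our aim is to find $Z_{K,N}$ up to a factor $1+o(1)$ and to describe $\rho_N$.

\subsection{Exact asymptotics of the partition function}
Let $B\subset\R^d$ be the closed unit ball. Functions on $B$ are extended by zero, and a radial function is identified with its profile on $[0,1]$. By Plancherel's theorem, the constant in \eqref{old} is
\[
C_B=\sup\{J(g):g\in L^2(B),\ \|g\|_{L^2}=1\},\qquad J(g)=\|g*g\|_{L^2(\R^d)}^2 .
\]
Our constants are expressed through the optimizer. The facts we need about it are proved in Appendix \ref{APP}. For $d=1$, this extremal problem goes back to \cite{GRR}.

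\begin{proposition}\label{PROP}
There is a positive, radial, non-increasing Lipschitz function $q$ on $B$ with $\|q\|_{L^2}=1$ and $q*q*q=C_Bq$ on $B$, such that the following hold.

\textup{(i)} If $g\in L^2(B)$, $\|g\|_{L^2}=1$, $g(-\xi)=\overline{g(\xi)}$ and $J(g)=C_B$, then $g=\pm e^{iy\cdot\xi}q$ for some $y\in\R^d$.

\textup{(ii)} The operator $Th=\ind_B\,(q*q*(\ind_Bh))$ is non-negative, and $Tq=C_Bq$, $T(\xi_jq)=\frac13C_B\xi_jq$. If $\Pi$ is the orthogonal projection onto $\{q,\xi_1q,\dots,\xi_dq\}^\perp$, then $\|\Pi T\Pi\|<\frac13C_B$.
\end{proposition}

By Mercer's theorem, $T$ is of trace class and $\Tr T=|B|$. We may thus define the positive constants
\[
a=\int_B|\xi|^dq^2d\xi,\qquad b=\int_B\xi_1^2q^2d\xi,\qquad \cD=\det\big(1-3C_B^{-1}\Pi T\Pi\big).
\]

Let $E_N$ be the space of real trigonometric polynomials with frequencies $|n|\le N$, with the $L^2(\T^d)$ inner product. Its dimension is $D_N=\#\{n\in\Z^d:|n|\le N\}$. Let $A$ be the multiplier $\jb n^d$ on $E_N$, and put $S=S_N=\s_N+K$. For $\phi\in E_N$ and $\nu>0$, set
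\[
\cE(\phi)=\frac\ld4\|\phi\|_{L^4}^4-\frac12\jb{A\phi,\phi},\qquad
G_N(\nu)=\min_{\om>-1}\bigg\{\frac{\om\nu}2-\frac12\sum_{|n|\le N}\log\Big(1+\frac{\om}{\jb n^d}\Big)\bigg\},
\]
and define
\begin{equation}\label{Psi}
\Psi_N=\max\big\{\cE(\phi)+G_N(S-\|\phi\|_{L^2}^2):\ \phi\in E_N,\ \|\phi\|_{L^2}^2<S\big\}.
\end{equation}
This divides the available mass $S$ optimally between a bubble and a Gaussian background. Finally, let $\Delta(r)=\#\{n\in\Z^d:|n|\le r\}-|B|r^d$.

\begin{theorem}\label{THM1}
Let $d\ge1$ and $\ld,K>0$. The following hold as $N\to\infty$.

\textup{(i)} We have
\begin{equation}\label{main}
Z_{K,N}=(1+o(1))\,\frac{2b^{d/2}}{\sqrt\cD}\,N^d\big(2\pi\ld C_BN^d\s_N^2\big)^{\frac{d-1}2}
\exp\Big(\Psi_N-\frac{3\ld}4\s_N^2-\frac{3\ld}2K\s_N\Big).
\end{equation}

\textup{(ii)} There are constants $c_j=c_j(d,\ld)$ such that the series
\begin{equation}\label{F}
\cF(S)=\frac{\ld C_B}4S^2-\frac a2S-\frac{|B|}2\log(\ld C_BS)+\sum_{j\ge0}c_jS^{-j}
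\end{equation}
converges for large $S$, and both $\Psi_N$ and $\log Z_{K,N}$ are equal to
\[
N^d\cF(\s_N+K)+O\big(N^{d-\frac{2d}{d+1}}(\log N)^2\big).
\]
Here $c_0=\frac1{2\ld}\jb{p,(C_B-3T)^{-1}p}-\frac{|B|}2$, where $p=(|\xi|^d-a)q$ and the inverse is taken on radial functions.

\textup{(iii)} If $d\le2$, then $\Psi_N=\frac{D_N}{|B|}\cF(\s_N+K)+\gamma_d+o(1)$, where
\[
\gamma_1=\frac12\log(2\sinh\pi),\qquad
\gamma_2=\frac{\pi-K}2-\lim_{R\to\infty}\int_0^R\Delta(r)\frac{r(2+r^2)}{(1+r^2)^2}\,dr .
\]
\end{theorem}

The first term of \eqref{F} gives \eqref{old}. The next terms give
\[
\log Z_{K,N}=N^d\Big(\frac{\ld C_B}4\s_N^2+\frac{\ld C_BK-a}2\s_N-\frac{|B|}2\log\s_N+O(1)\Big),
\]
so the cutoff size first appears at order $N^d\log N$.

\begin{remark}
For $d\le2$, parts (i) and (iii) express $Z_{K,N}$ through $N$, $\s_N$ and $D_N$ alone. For $d=2$, the error term of the Gauss circle problem thus enters the exponent. For $d\ge3$, formula \eqref{main} is still exact, but we evaluate $\Psi_N$ only with the error stated in (ii).
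\end{remark}

\subsection{Structure of the truncated Gibbs measure}
Fix a maximizer $\phi=\phi_N$ in \eqref{Psi} with non-negative Fourier coefficients, and let $\om=\om_N$ attain the minimum defining $G_N(S-\|\phi\|_{L^2}^2)$. Let $\cV$ be the orthogonal complement of $\{\phi,\partial_1\phi,\dots,\partial_d\phi\}$ in $E_N$, with orthogonal projection $\Pi_N$. Let $L$ be the operator $\Pi_N(A+\om-3\ld\phi^2)\Pi_N$ on $\cV$. In Section \ref{SEC3} we show that $\phi$ exists and is asymptotically a rescaled Bernstein optimizer, that $\om\sim\ld C_BN^d\s_N$, and that $L>0$ for large $N$. We write $\tau_yf=f(\cdot-y)$.

\begin{theorem}\label{THM2}
Take the following independent random variables: a uniform sign $\varsigma$, a uniform point $y\in\T^d$, an exponential variable $t$ of mean $1$, a centered Gaussian vector $v\in\cV$ with covariance $L^{-1}$, and a field $u$ with law $\mu$. Then the total variation distance between $\rho_N$ and the law of
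\begin{equation}\label{U}
\varsigma\,\tau_y\bigg[\Big(S-\frac{2t}\om-\|v\|_{L^2}^2\Big)_+^{1/2}\frac{\phi}{\|\phi\|_{L^2}}+v\bigg]+(1-\pi_N)u
\end{equation}
tends to $0$. In particular, under $\rho_N$ the random measure $\s_N^{-1}u_N^2dx$ converges in law to a unit point mass at a uniform point. Moreover, $\rho_N$ converges weakly to the Dirac mass at $0$ in $H^{-s}(\T^d)$ for every $s>0$.
\end{theorem}

The proof of \eqref{old} in \cite{OST} uses the Bou\'e--Dupuis formula. We apply Laplace's method instead, in a space of dimension $D_N\to\infty$. The background carries a mass of order $1/\log N$, and this changes $\log Z_{K,N}$ at every order $N^d(\log N)^{-j}$. Expanding around the maximizer of \eqref{Psi}, rather than that of $\cE$, accounts for all these terms at once. The remaining non-Gaussian terms tend to zero, and Gaussian concentration makes their exponentials uniformly integrable.

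Several ideas come from earlier work. The division of mass between a soliton and a Gaussian background appears in Chatterjee and Kirkpatrick \cite{CK} for the discrete Schr\"odinger equation. Normal coordinates around a manifold of optimizers are classical \cite{ER}, and were used for focusing Gibbs measures in \cite{OSoT,SS}. For concentration on solitons in one dimension, see \cite{Rider,SS,SC}.

\section{Preliminary lemmas}

We write $\|\cdot\|$ for $L^2$-norms and operator norms. Implicit constants may depend on $d,\ld,K$. We set
\[
\eta=N^{-\frac{2d}{d+1}},\qquad \Omega_N=[-\pi N,\pi N)^d,\qquad \check h(x)=\int_{\R^d} h(\xi)e^{ix\cdot\xi}d\xi .
\]
Sums over $n$ are over $|n|\le N$ unless stated otherwise.

\subsection{Deterministic estimates}
The first lemma is Landau's classical smoothing argument for lattice points.

\begin{lemma}\label{LEM:lat}
\textup{(i)} We have $|\Delta(R)|\les\jb R^{d(d-1)/(d+1)}$. If $d\le2$, then $|\int_0^R\Delta\,dr|\les\jb R^{1/2}$.

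\textup{(ii)} If $h$ is radial and Lipschitz on $B$, then $|\check h(x)|\les\|h\|_{\Lip}\jb x^{-(d+1)/2}$ and
\[
\sup_{x\in\Omega_N}\Big|N^{-d}\sum_nh(n/N)e^{in\cdot x/N}-\check h(x)\Big|\les\eta\|h\|_{\Lip}.
\]

\textup{(iii)} If $d\le2$ and the profile of $h$ belongs to $C^{1,1}[0,1]$, then
\[
\sum_nh(n/N)-N^d\int_Bh\,d\xi=h(1)\Delta(N)+O\big(N^{-1/2}\|h\|_{C^{1,1}}\big).
\]
\end{lemma}

\begin{proof}
Let $\Delta(R,x)=\sum_{|n|\le R}e^{in\cdot x}-\int_{RB}e^{i\xi\cdot x}d\xi$. We claim that
\begin{equation}\label{landau}
|\Delta(R,x)|\les\jb R^{d(d-1)/(d+1)}\qquad\text{for }x\in[-\pi,\pi]^d.
\end{equation}
For $d=1$ this follows from the formula for the Dirichlet kernel. Let $d\ge2$, $R\ge4$ and $\dl=R^{-(d-1)/(d+1)}$. Let $\chi_\dl$ be a standard mollifier supported in $\dl B$. Recall that $|\check\ind_B(x)|\les\jb x^{-(d+1)/2}$. By Poisson summation, for $R'\in[R/2,2R]$ the sum of $(\ind_{R'B}*\chi_\dl)(\xi)e^{i\xi\cdot x}$ over $\Z^d$ differs from its integral by at most a constant times
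\[
R^{\frac{d-1}2}\sum_{k\in\Z^d\setminus\{0\}}|k|^{-\frac{d+1}2}\jb{\dl k}^{-d}\les(R/\dl)^{\frac{d-1}2}.
\]
Also $|\ind_{RB}-\ind_{RB}*\chi_\dl|\le(\ind_{(R+2\dl)B}-\ind_{(R-2\dl)B})*\chi_\dl$. By the previous estimate with $x=0$, the sum and the integral of the right-hand side are $O(R^{d-1}\dl+(R/\dl)^{(d-1)/2})$. This proves \eqref{landau}.

For $d=1$, $\Delta$ is periodic with mean zero. For $d=2$, the Fourier transform of $(1-|\xi|^2)_+$ is $O(|x|^{-5/2})$. Poisson summation for $(R^2-|\xi|^2)_+$ therefore gives $\int_0^Rr\Delta(r)dr=O(R^{3/2})$, and an integration by parts completes (i).

Next write $h=h(1)\ind_B-\int_0^1h'(s)\ind_{sB}\,ds$. The decay of $\check h$ follows from $s^d\jb{sx}^{-(d+1)/2}\le\jb x^{-(d+1)/2}$. The same formula gives
\[
\sum_nh(n/N)e^{in\cdot x/N}-N^d\check h(x)=h(1)\Delta(N,x/N)-\int_0^1h'(s)\Delta(Ns,x/N)\,ds .
\]
Now (ii) follows from \eqref{landau}. For (iii), take $x=0$, integrate by parts and use (i).
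\end{proof}

To compare $\T^d$ with $\R^d$, we use the isometry
\[
\iota u=N^{d/2}\sum_n\ft u(n)\,\ind_{N^{-1}(n+[-\frac12,\frac12)^d)}
\]
from the complexification of $E_N$ into $L^2(\R^d)$. We have $\iota\iota^*\to\ind_B$ strongly, and
\begin{equation}\label{conv}
\ft{uw}(k)=(\iota u*\iota w)(k/N),\qquad k\in\Z^d.
\end{equation}
Convergence in $L^2$ of two factors implies uniform convergence of their convolution. Hence, by Riemann sums, $\iota w_N\to g$ in $L^2$ implies $N^{-d}\|w_N\|_{L^4}^4\to J(g)$.

Let $C_N$ be the maximum of $N^{-d}\|\psi\|_{L^4}^4$ over unit vectors $\psi\in E_N$. Since $\|\psi\|_{L^\infty}^2\le D_N$, we have $C_N\les1$. For $w\in E_N$, put $T_N[w]=N^{-d}\pi_Nw^2\pi_N$.

\begin{lemma}\label{LEM:cpt}
\textup{(i)} $C_N\to C_B$.

\textup{(ii)} If $\psi_N\in E_N$ are unit vectors and $N^{-d}\|\psi_N\|_{L^4}^4\to C_B$ along a sequence $N\to\infty$, then $\min_{\pm,y}\|\iota(\pm\tau_y\psi_N)-q\|\to0$ along that sequence.

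\textup{(iii)} If $\iota w_N\to q$ in $L^2$, then $\iota T_N[w_N]\iota^*\to T$ in Hilbert--Schmidt norm, and $\Tr T_N[w_N]\to\Tr T$.
\end{lemma}

Part (i) is contained in \cite[Lemmas 2.2 and 3.3]{OST}. The proof below uses the splitting of Brezis and Lieb \cite{BL}.

\begin{proof}
Testing with $\iota^*q$ gives $\liminf C_N\ge C_B$. Let $C^*=\limsup C_N$, and take any sequence of unit vectors with $N^{-d}\|\psi_N\|_{L^4}^4\to C^*$. After translations and changes of sign, $\psi_N(0)=\|\psi_N\|_{L^\infty}\ge\|\psi_N\|_{L^4}^2$. Thus $\int\iota\psi_N\,d\xi=N^{-d/2}\psi_N(0)\gtrsim1$. A subsequence of $\iota\psi_N$ therefore converges weakly to some $g\in L^2(B)$ with $g(-\xi)=\overline{g(\xi)}$ and $\theta:=\|g\|^2\in(0,1]$.

Put $p_N=\iota^*g\in E_N$ and $r_N=\psi_N-p_N$. Then $\iota p_N\to g$ strongly, $\iota r_N\to0$ weakly, and $\|r_N\|^2\to1-\theta$. The translates of $g$ by a bounded set are precompact in $L^2$, so $\iota p_N*\iota r_N\to0$ uniformly. By \eqref{conv}, $N^{-d}\|p_Nr_N\|^2\to0$. Since
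\[
\big|\|\psi_N\|_{L^4}^4-\|p_N\|_{L^4}^4-\|r_N\|_{L^4}^4\big|\les\|p_Nr_N\|\big(\|p_N\|_{L^4}^2+\|r_N\|_{L^4}^2\big),
\]
we obtain
\[
C^*\le J(g)+C^*(1-\theta)^2\le C_B\theta^2+C^*(1-\theta)^2 .
\]
This forces $\theta=1$ and $C^*=C_B=J(g)$. In particular the convergence is strong. By Proposition \ref{PROP}(i), a further translation by $O(1/N)$ and a change of sign make the limit equal to $q$. The argument applies to every subsequence, which proves (i) and (ii).

By \eqref{conv}, the kernel of $\iota T_N[w_N]\iota^*$ converges boundedly and almost everywhere to that of $T$, and the supports are uniformly bounded. Finally, $\Tr T_N[w_N]=N^{-d}D_N\|w_N\|^2\to|B|$.
\end{proof}

\subsection{Gaussian estimates}

\begin{lemma}\label{LEM:G}
Let $v$ be a centered Gaussian vector in $\R^D$ whose covariance has norm at most $s^2$.

\textup{(i)} If $F$ is $1$-Lipschitz, then $\E\exp\big((F(v)-\E F(v))^2/(4s^2)\big)\le3$.

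\textup{(ii)} If $Y$ is a non-negative quadratic form in $v$ and $\E Y\le M$, then $\E e^{Y/(4M)}\le\sqrt2$.

\textup{(iii)} $\Var\|v\|^2\le2Ds^4$.
\end{lemma}

\begin{proof}
For (i), integrate the Gaussian concentration inequality $\PP(|F-\E F|>r)\le2e^{-r^2/(2s^2)}$; see \cite{Led}. For (ii) and (iii), diagonalize, and use Jensen's inequality in (ii).
\end{proof}

\section{Laplace's method around the bubble}\label{SEC3}

\subsection{The maximizer}
We have $G_N\le0$ and $G_N(0+)=-\infty$, so the maximum in \eqref{Psi} is attained. Replacing $\ft\phi$ by $|\ft\phi|$ does not decrease the functional, so we may assume $\ft\phi\ge0$. Set
\[
m=\|\phi\|^2,\qquad \nu=S-m,\qquad \psi=\phi/\sqrt m .
\]
The minimizer $\om$ in $G_N(\nu)$ is unique, and $G_N'(\nu)=\om/2$. The critical point equations and the value are therefore
\begin{gather}
(A+\om)\phi=\ld\pi_N\phi^3,\qquad \Tr(A+\om)^{-1}=\nu,\label{EL}\\
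\Psi_N=\cE(\phi)+\frac{\om\nu}2-\frac12\log\det(1+\om A^{-1}).\label{val}
\end{gather}

The minimizer in $G_N(1)$ lies in $[0,D_N]$. Since $\log(1+x)\le2\sqrt x$, this gives $G_N(1)\ge-CN^d$. Testing \eqref{Psi} with a function of mass $S-1$ that attains $C_N$, we find
\[
\frac\ld4C_NN^d(S-1)^2-CN^dS\le\Psi_N\le\frac\ld4m^2\|\psi\|_{L^4}^4\le\frac\ld4C_NN^dm^2 .
\]
Hence $m\sim S$ and $N^{-d}\|\psi\|_{L^4}^4\to C_B$. Translations and signs do not change $|\iota\psi|=\iota\psi$, so Lemma \ref{LEM:cpt}(ii) gives $\iota\psi\to q$. Pairing the first equation in \eqref{EL} with $\phi$ gives $\om=\ld m\|\psi\|_{L^4}^4-\jb{A\psi,\psi}$. In summary,
\begin{equation}\label{asy}
\iota\psi\to q,\quad m\sim S,\quad \om\sim\ld C_BN^dS,\quad \nu\asymp S^{-1},\quad \Psi_N\sim\frac{\ld C_B}4N^dS^2 .
\end{equation}
Moreover, $N^{-1}\iota\partial_j\psi\to i\xi_jq$. The Gram matrix $\mathsf G=(\jb{\partial_i\phi,\partial_j\phi})_{i,j}$ therefore satisfies
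\begin{equation}\label{Gram}
\mathsf G=mN^2(b\,\mathrm{Id}+o(1)).
\end{equation}

\subsection{Proofs of Theorem \ref{THM1}(i) and Theorem \ref{THM2}}
We first state three auxiliary lemmas, which are proved in Subsection \ref{SUB:aux}. In all of them, $N$ is sufficiently large.

\begin{lemma}\label{LEM:L}
We have $L\gtrsim\om$, $\Tr L^{-1}=\nu+O(\om^{-1})$, and $\det L\sim\cD\,\om^{-d-1}\det(A+\om)$.
\end{lemma}

Let $\mathcal U_\dl$ be the set of $u\in E_N$ at distance less than $\dl\sqrt m$ from $\{\pm\tau_y\phi:y\in\T^d\}$.

\begin{lemma}\label{LEM:tube}
Let $\dl>0$ be small and $N\ge N_0(\dl)$. Every $u\in\mathcal U_\dl$ has a unique representation $u=\pm\tau_y(\phi+w)$ with $y\in\T^d$, $w\in E_N$, $w\perp\partial_1\phi,\dots,\partial_d\phi$ and $\|w\|<\dl\sqrt m$. With respect to the unnormalized Lebesgue measure in $y$, the Jacobian depends only on $w$ and equals $(\det\mathsf G)^{1/2}(1+O(\|w\|/\sqrt m))$.
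\end{lemma}

Let $\PP$ be the law of the pair $(t,v)$ in Theorem \ref{THM2}. Define
\[
\al=\Big(S-\frac{2t}\om-\|v\|^2\Big)_+^{1/2}-\sqrt m,\qquad w=\al\psi+v,\qquad
\cA=\{t\le K\om,\ \|w\|<\dl\sqrt m\},
\]
and
\begin{equation}\label{X}
X=\frac{3\ld\s_N}\om t+\al^2\jb{(A+\om)\psi,\psi}+2\al\jb{A\psi,v}+\ld\int_{\T^d}\phi w^3dx+\frac\ld4\int_{\T^d}w^4dx .
\end{equation}

\begin{lemma}\label{LEM:X}
If $\dl>0$ is small enough, then $\PP(\cA)\to1$, $\|w\|\to0$ and $X\to0$ in probability, and $\limsup_N\E[e^{2|X|}\ind_\cA]<\infty$.
\end{lemma}

Fix such a $\dl$. The law of $u_N$ under $\mu$ has density $(2\pi)^{-D_N/2}(\det A)^{1/2}e^{-\jb{Au,u}/2}$ on $E_N$. Write $Z_{K,N}=Z_{\rm in}+Z_{\rm out}$, according to whether $u_N\in\mathcal U_\dl$ or not.

\medskip\noindent$\bullet$ \textbf{Part 1: Away from the bubble.}
Let $u\in E_N\setminus\mathcal U_\dl$ satisfy the cutoff. Since $\|u\|^2\sim m$, the unit vector $u/\|u\|$ has distance at least $\dl/2$ from $\{\pm\tau_y\psi\}$. By Lemma \ref{LEM:cpt} and \eqref{asy}, there is $c_\dl>0$ such that $\|u\|_{L^4}^4\le(C_B-c_\dl)N^dS^2$ for large $N$. Thus
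\[
\log Z_{\rm out}\le\frac\ld4(C_B-c_\dl)N^dS^2+\frac{3\ld}4\s_N^2 .
\]
By \eqref{asy}, $Z_{\rm out}$ is negligible compared with the right-hand side of \eqref{main}.

\medskip\noindent$\bullet$ \textbf{Part 2: Near the bubble.}
Use the coordinates of Lemma \ref{LEM:tube}. Since $\psi\perp\partial_j\phi$, we can write $w=\al\psi+v$ with $v\in\cV$. Replace $\al$ by the variable $t$ defined by
\[
\|u\|^2=(\sqrt m+\al)^2+\|v\|^2=S-2t/\om .
\]
Then $|d\al|=dt/(\om(\sqrt m+\al))$, and the cutoff becomes $0\le t\le K\om$. The domain of integration in $(t,v)$ is thus $\cA$.

By \eqref{EL}, the term of $\cE(\phi+w)$ that is linear in $w$ is
\[
\om\jb{\phi,w}=\frac\om2\big(\|u\|^2-m-\|w\|^2\big)=\frac{\om\nu}2-t-\frac\om2\|w\|^2 .
\]
With $\wt L=A+\om-3\ld\pi_N\phi^2$, it follows that
\[
\cE(u)=\cE(\phi)+\frac{\om\nu}2-t-\frac12\jb{\wt Lw,w}+\ld\int\phi w^3dx+\frac\ld4\int w^4dx .
\]
Equation \eqref{EL} also gives $\wt L\psi=-2(A+\om)\psi$. The lower-order Wick terms in $R_N(u)$ equal $W_N+3\ld\s_Nt/\om$, where $W_N=-\frac{3\ld}4\s_N^2-\frac{3\ld}2K\s_N$. We arrive at the identity
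\[
R_N(u)-\frac12\jb{Au,u}=\cE(\phi)+\frac{\om\nu}2+W_N-t-\frac12\jb{Lv,v}+X .
\]
Integrating over the sign and over $y$, and using $\dim\cV=D_N-d-1$, we obtain
\[
Z_{\rm in}=2(2\pi)^{\frac{d-1}2}\frac{(\det\mathsf G)^{1/2}}{\om\sqrt m}\Big(\frac{\det A}{\det L}\Big)^{1/2}
e^{\cE(\phi)+\frac{\om\nu}2+W_N}\,\E\big[\mathsf j\,e^X\ind_\cA\big].
\]
Here the remaining Jacobian factor satisfies $\mathsf j=1+O(\|w\|/\sqrt m)$ on $\cA$. Lemma \ref{LEM:X} gives convergence in probability and uniform integrability, so
\begin{equation}\label{L1}
\E\big|\mathsf j\,e^X\ind_\cA-1\big|\to0 .
\end{equation}
By Lemma \ref{LEM:L}, \eqref{val} and \eqref{Gram},
\[
Z_{\rm in}\sim2b^{d/2}\cD^{-1/2}N^d(2\pi m\om)^{\frac{d-1}2}e^{\Psi_N+W_N}.
\]
Since $m\om\sim\ld C_BN^d\s_N^2$, this proves \eqref{main}.

\medskip\noindent$\bullet$ \textbf{Part 3: The measure.}
Under $\rho_N$, the field $(1-\pi_N)u$ is independent of $u_N$ and has the same law as under $\mu$. By Parts 1 and 2, $u_N\in\mathcal U_\dl$ with probability $1-o(1)$. On that event, the sign and $y$ are uniform and independent of $(t,v)$, and the law of $(t,v)$ is proportional to $\mathsf j\,e^X\ind_\cA\,d\PP$. The statement on total variation now follows from \eqref{L1}.

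The first term of \eqref{U} is $\varsigma\tau_y(\phi+w)$, and $\|w\|\to0$ in probability. By \eqref{conv}, $\ft{\psi^2}(k)\to(q*q)(0)=1$ for each $k$. Hence $\s_N^{-1}\phi^2dx$ converges to the unit mass at the origin. By \eqref{EL},
\[
|\ft\phi(n)|\le\ld\om^{-1}\|\phi\|_{L^\infty}\|\phi\|^2\les S^{1/2}N^{-d/2},
\]
so $\|\phi\|_{H^{-s}}\to0$ for $s>0$. Also $\E_\mu\|(1-\pi_N)u\|_{H^{-s}}^2\to0$. This proves Theorem \ref{THM2}.\qed

\subsection{Proofs of the auxiliary lemmas}\label{SUB:aux}

\begin{proof}[Proof of Lemma \ref{LEM:L}]
Let $M=\Pi_N(A+\om)\Pi_N$ on $\cV$. All eigenvalues of $A+\om$ lie in $[\om,\om+\jb N^d]$, and $\jb N^d=o(\om)$. As $\cV$ has codimension $d+1$, Cauchy's interlacing theorem and \eqref{EL} give
\[
\det M\sim\om^{-d-1}\det(A+\om),\qquad \Tr M^{-1}=\nu+O(\om^{-1}).
\]
We have $M-L=3\ld mN^d\,\Pi_NT_N[\psi]\Pi_N$, and $\ld mN^d/\om\to C_B^{-1}$. The $\iota$-images of $\psi$ and $N^{-1}\partial_j\psi$ converge to the orthogonal functions $q$ and $i\xi_jq$. Lemma \ref{LEM:cpt}(iii) therefore shows that
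\[
\om^{-1}\iota(M-L)\iota^*\to3C_B^{-1}\Pi T\Pi
\]
in Hilbert--Schmidt norm, with convergence of the traces. The limit has norm less than $1$ by Proposition \ref{PROP}(ii), so $L\gtrsim\om$.

The non-negative operator $M-L$ has trace $O(\om)$. Hence $L^{-1}-M^{-1}=L^{-1}(M-L)M^{-1}$ has trace $O(\om^{-1})$.

Since $\om M^{-1}=1+o(1)$ in norm, $H_N=\iota M^{-1}(M-L)\iota^*$ has the same Hilbert--Schmidt limit as above, and its trace also converges. The regularized determinant $\det_2(1-H)=\det(1-H)e^{\Tr H}$ is continuous in Hilbert--Schmidt norm \cite[Theorem 9.2]{Simon}. We conclude that $\det L/\det M=\det(1-H_N)\to\cD$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:tube}]
A nearest point of $\{\pm\tau_y\phi\}$ provides a representation. For uniqueness, suppose that $\phi+w=\pm\tau_y(\phi+w')$ with $w,w'$ as in the statement and $y\in[-\pi,\pi)^d$. Then $\pm\jb{\psi,\tau_y\psi}\ge1-2\dl^2$.

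By \eqref{asy}, $\psi$ differs from $N^{-d/2}\sum_nq(n/N)e_n$ by $o(1)$ in $L^2$. Lemma \ref{LEM:lat}(ii) thus gives
\[
\jb{\psi,\tau_y\psi}=\int_Bq^2e^{iNy\cdot\xi}d\xi+o(1),
\]
uniformly in $y$. As a function of $Ny\in\R^d$, the integral equals $1$ at the origin, has modulus less than $1$ elsewhere, and vanishes at infinity. Hence the sign is $+$ and $N|y|\le r(\dl)$, where $r(\dl)\to0$ as $\dl\to0$.

The function $z\mapsto\jb{\phi+w,\tau_z\phi}$ has critical points at $0$ and at $y$. Each derivative has norm at most $N$ on $E_N$, so on the ball $N|z|\le r(\dl)$ its Hessian is $-\mathsf G+O(mN^2(\dl+r(\dl)))$. By \eqref{Gram}, this is negative definite for small $\dl$. Thus $y=0$ and $w=w'$.

The derivative of $(y,w)\mapsto\tau_y(\phi+w)$ is $(\dot y,\dot w)\mapsto\tau_y(\dot w-\dot y\cdot\nabla(\phi+w))$. Its determinant has modulus
\[
(\det\mathsf G)^{-1/2}\big|\det\big(\mathsf G+(\jb{\partial_iw,\partial_j\phi})_{i,j}\big)\big|,
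\]
and $|\jb{\partial_iw,\partial_j\phi}|\le N^2\sqrt m\|w\|$. The claim follows from \eqref{Gram}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:X}]
Set
\[
Y_1=\frac\om m(\|v\|^2-\nu)^2,\quad Y_2=\om^{-1}\jb{A\psi,v}^2,\quad Y_3=\|v\|_{L^4}^4,\quad Y_4=\int_{\T^d}\phi^2v^2dx .
\]
By Lemma \ref{LEM:L}, the covariance of $v$ has norm $O(\om^{-1})$ and $\E\|v\|^2=\nu+O(\om^{-1})$. Point evaluation on $E_N$ has norm $D_N^{1/2}$, so $\E v(x)^2\les D_N/\om\les S^{-1}$ for all $x$. Together with Lemma \ref{LEM:G}(iii), this gives
\begin{equation}\label{means}
\E Y_1+\E Y_2+\E Y_3\les S^{-2},\qquad \E Y_4\les1 .
\end{equation}
The definition of $\al$ gives $|\al|\le m^{-1/2}(|\|v\|^2-\nu|+2t/\om)$. As $\nu\to0$, we conclude that $\|w\|\to0$ in probability and $\PP(\cA)\to1$.

On $\cA$ we have $t\le K\om$ and $\al^2\le m$. Since $m\|\psi\|_{L^4}^4\les\om$, it follows that
\[
\om\al^2\le2Y_1+\frac{8K}mt,\qquad \int w^4dx\les\om\al^2+Y_3,\qquad \int\phi^2w^2dx\les\om\al^2+Y_4 .
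\]
Insert these bounds in \eqref{X}, using $2|\al\jb{A\psi,v}|\le\om\al^2+Y_2$ and $|\phi w^3|\le\theta\phi^2w^2+\theta^{-1}w^4$. After rescaling $\theta$, we find that for every $\theta\in(0,1)$
\begin{equation}\label{Xb}
|X|\le C_\theta\big(S^{-1}t+Y_1+Y_2+Y_3\big)+\theta Y_4\qquad\text{on }\cA,
\end{equation}
with $C_\theta$ independent of $\dl\le\frac12$ and of $N$. By \eqref{means}, $X\to0$ in probability.

We turn to exponential moments. By Lemma \ref{LEM:G}(i), $\Var\|v\|\les\om^{-1}$. Thus $(\E\|v\|)^2=\nu+O(\om^{-1})$, and so $|\E\|v\|-\sqrt\nu|\les\om^{-1/2}$. On $\cA$ we have $\|v\|+\sqrt\nu\le2\dl\sqrt m$, and therefore
\begin{equation}\label{Y1}
Y_1\le4\dl^2\om(\|v\|-\sqrt\nu)^2\le C+8\dl^2\om(\|v\|-\E\|v\|)^2 .
\end{equation}
The norm $\|\cdot\|_{L^4}$ is $CN^{d/4}$-Lipschitz on $E_N$. On $\cA$ this gives $\|v\|_{L^4}^2\les\dl^2mN^{d/2}\les\dl^2\om N^{-d/2}$. Also $\E\|v\|_{L^4}\le1$ by \eqref{means}. Distinguishing whether $\|v\|_{L^4}\le2$ or not, we obtain on $\cA$
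\begin{equation}\label{Y3}
Y_3\le16+C\dl^2\om N^{-d/2}\big(\|v\|_{L^4}-\E\|v\|_{L^4}\big)^2 .
\end{equation}
First choose $\theta$ so small that $\E e^{10\theta Y_4}$ is bounded, using Lemma \ref{LEM:G}(ii). Then choose $\dl$ so small that $\E[e^{10C_\theta Y_i}\ind_\cA]$ is bounded for $i=1,3$, using \eqref{Y1}, \eqref{Y3} and Lemma \ref{LEM:G}(i). For large $N$, the quantities $\E e^{10C_\theta Y_2}$ and $\E e^{10C_\theta t/S}$ are bounded as well. H\"older's inequality and \eqref{Xb} complete the proof.
\end{proof}

\section{Expansion of the exponent}

We now prove parts (ii) and (iii) of Theorem \ref{THM1}. The small parameter is $\eps=(\ld S)^{-1}$.

\subsection{The continuum problem}
For a real radial function $g$ on $B$ and $\kk$ near $C_B$, put $V=\kk+\eps|\xi|^d$ and
\[
\cL(g,\kk)=\frac14J(g)-\frac12\int_BVg^2d\xi+\frac\kk2-\frac{\ld\eps^2}2\int_B\log V\,d\xi .
\]
Its critical points are the solutions of
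\begin{equation}\label{ELc}
g*g*g=Vg\ \text{ on }B,\qquad \|g\|^2+\ld\eps^2\int_BV^{-1}d\xi=1 .
\end{equation}

Consider \eqref{ELc} for $g$ in the space of radial Lipschitz functions on $B$. Extended by zero, such functions are bounded and of bounded variation. So their double convolutions are Lipschitz, and their triple convolutions belong to $C^{1,1}$. Hence \eqref{ELc} is analytic in $(g,\kk,\eps)$, and $T$ is compact on this space. At $(q,C_B,0)$ the linearization in $(g,\kk)$ is, up to a constant factor in the second component,
\begin{equation}\label{Kop}
\mathcal K(h,k)=\big((3T-C_B)h-kq,\ -\jb{q,h}\big).
\end{equation}
This operator is Fredholm of index zero. It is injective on even $h$ by Proposition \ref{PROP}(ii): if $\mathcal K(h,k)=0$, then $h\perp q$, hence $k=0$, hence $h=0$.

The analytic implicit function theorem now gives an analytic branch $(g_\eps,\kk_\eps)$ of solutions through $(q,C_B)$. Let $\ell(\eps)=\cL(g_\eps,\kk_\eps)$, and define
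\begin{equation}\label{Fdef}
\cF(S)=\ld S^2\ell(\eps)+\frac{|B|}2(\log\eps-1).
\end{equation}
We have $\ell(0)=C_B/4$ and, by criticality,
\[
\ell'(\eps)=-\frac12\int_B|\xi|^dg_\eps^2\,d\xi-\ld\eps\int_B\log V\,d\xi+O(\eps^2).
\]
Differentiating \eqref{ELc} at $\eps=0$ gives $\partial_\eps\kk=-a$ and $\partial_\eps g=-(C_B-3T)^{-1}p\perp q$. Therefore
\[
\ell'(0)=-\frac a2,\qquad \ell''(0)=\jb{p,(C_B-3T)^{-1}p}-\ld|B|\log C_B .
\]
Thus \eqref{Fdef} has the convergent expansion \eqref{F}, with the stated value of $c_0$.

From now on $g=g_\eps$, $\kk=\kk_\eps$ and $f=\check g$. Integrals over subsets of $\R^d_x$ are taken with respect to $(2\pi)^{-d}dx$. Put
\[
H=Vg^2-\ld\eps^2\log V .
\]
By \eqref{ELc}, the profile of $H$ is bounded in $C^{1,1}[0,1]$ uniformly in small $\eps$, and $\int_BVg^2=J(g)$. Hence
\begin{equation}\label{ellH}
\ell(\eps)=\frac12\int_BH\,d\xi-\frac34J(g)+\frac\kk2 .
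\end{equation}

We also need a Pohozaev identity. Differentiate
\[
\int_Bg(\xi)(g*g*g)(s\xi)\,d\xi=\int_{\R^d}f^3(x)f(sx)\,dx
\]
at $s=1$. This is permitted because $\nabla f$ is bounded and $\jb xf^3\in L^1$, by Lemma \ref{LEM:lat}(ii). We obtain $\int_Bg\,\xi\cdot\nabla(Vg)\,d\xi=-\frac d4J(g)$. An integration by parts on $B$ turns this into
\[
\frac{|B|}2V(1)g(1)^2=\frac14J(g)-\frac\eps2\int_B|\xi|^dg^2d\xi .
\]
Moreover, $\int_B\log V=|B|(\log V(1)-1)+\kk\int_BV^{-1}$. With the second equation of \eqref{ELc}, these identities give $\ell(\eps)=\frac{|B|}2(H(1)+\ld\eps^2)$. Equivalently,
\begin{equation}\label{Poh}
\cF(S)=\frac{|B|}2\big(\ld S^2H(1)+\log\eps\big).
\end{equation}

\subsection{Proof of Theorem \ref{THM1}(ii) and (iii)}
For even $w\in E_N$ and $k$ near $C_B$, let $V_n=k+\eps N^{-d}\jb n^d$ and
\[
\cL_N(w,k)=\frac1{4N^d}\|w\|_{L^4}^4-\frac12\sum_nV_n\ft w(n)^2+\frac k2-\frac{\ld\eps^2}{2N^d}\sum_n\log V_n .
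\]
By \eqref{EL}, the point $z=(\phi/\sqrt S,\ \om/(\ld SN^d))$ is critical for $\cL_N$. By \eqref{val},
\begin{equation}\label{PsiL}
\Psi_N=\ld S^2N^d\cL_N(z)+\frac{D_N}2\log\eps+\frac{\Gamma_N-|B|N^d}2,\qquad
\Gamma_N:=\sum_n\log\frac{\jb n^d}{N^d}+|B|N^d .
\end{equation}
We compare $z$ with $\wt z=(\wt w,\kk)$, where $\wt w=N^{-d/2}\sum_ng(n/N)e_n$. Put $\dl_n=N^{-d}(\jb n^d-|n|^d)$, and note that $0\le\dl_n\les\eta$.

\medskip\noindent$\bullet$ \textbf{Part 1: $\wt z$ is almost critical.}
Let $F(x)=N^{-d/2}\wt w(x/N)$ and $r=F-f$. By Lemma \ref{LEM:lat}(ii), $|r|\les\eta$ on $\Omega_N$ and $|f|\les\jb x^{-(d+1)/2}$. By Plancherel's theorem, $f$, $F$ and $r$ are bounded in $L^2(\Omega_N)$. Hence
\[
\|F^3\ind_{\Omega_N}-f^3\|_{L^1(\R^d)}\les\eta+N^{-(d+3)/2}\les\eta .
\]
By \eqref{ELc}, the $n$th Fourier coefficient of $\nabla_w\cL_N(\wt z)$ is
\[
N^{-d/2}\bigg(\int_{\R^d}\big(F^3\ind_{\Omega_N}-f^3\big)e^{-in\cdot x/N}dx-\eps\dl_ng(n/N)\bigg)=O(N^{-d/2}\eta).
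\]
Lemma \ref{LEM:lat}(ii) with $x=0$ and the second equation of \eqref{ELc} give $\partial_k\cL_N(\wt z)=O(\eta)$. Thus $\|\nabla\cL_N(\wt z)\|\les\eta$.

After applying $\iota$ to the first component, both $z$ and $\wt z$ converge to $(q,C_B)$. By Lemma \ref{LEM:cpt}(iii), the Hessian $\mathcal H$ of $\cL_N$ at any point of the segment $[z,\wt z]$ satisfies
\[
\big\|(\iota\oplus1)\mathcal H(h,k)-\mathcal K(\iota h,k)\big\|\le o(1)\|(h,k)\|,
\]
uniformly along the segment. The operator $\mathcal K$ in \eqref{Kop} is invertible on $L^2_{\rm even}(\R^d)\times\R$, by the same Fredholm argument as before. Integrating the Hessian along the segment gives $\|\wt z-z\|\les\|\nabla\cL_N(\wt z)\|\les\eta$. Since $z$ is critical,
\begin{equation}\label{sq}
\cL_N(z)=\cL_N(\wt z)+O(\eta^2).
\end{equation}

\medskip\noindent$\bullet$ \textbf{Part 2: The value at $\wt z$.}
We have $F^4=4f^3F-3f^4+O(f^2r^2+r^4)$, and the integral of the last term over $\Omega_N$ is $O(\eta^2)$. The function $F$ is periodic with $\|F\|_{L^1(\Omega_N)}\les N^{d/2}$. Summing over the translates of $\Omega_N$ gives
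\[
\int_{\R^d\setminus\Omega_N}\big(|f|^3|F|+f^4\big)dx\les N^{-d-3/2}\le\eta^2 .
\]
Therefore, by \eqref{ELc},
\[
N^{-d}\|\wt w\|_{L^4}^4=\int_{\R^d}(4f^3F-3f^4)\,dx+O(\eta^2)=4N^{-d}\sum_n(Vg^2)(n/N)-3J(g)+O(\eta^2).
\]
At $k=\kk$ we have $V_n=V(n/N)+\eps\dl_n$. Expanding $\log V_n$ to first order and using \eqref{ellH}, we find
\[
N^d\cL_N(\wt z)=N^d\ell(\eps)+\frac12\mathcal R_N-\frac\eps2\mathcal M_N+O(N^d\eta^2),
\]
where
\[
\mathcal R_N=\sum_nH(n/N)-N^d\int_BH\,d\xi,\qquad \mathcal M_N=\sum_n\dl_n\big(g^2+\ld\eps^2V^{-1}\big)(n/N).
\]
Combining this with \eqref{Fdef}, \eqref{PsiL} and \eqref{sq} yields
\begin{equation}\label{master}
\Psi_N=N^d\cF(S)+\frac{\ld S^2\mathcal R_N+\Delta(N)\log\eps}2+\frac{\Gamma_N-S\mathcal M_N}2+O(S^2N^d\eta^2).
\end{equation}

\medskip\noindent$\bullet$ \textbf{Part 3: Conclusion.}
Summation by parts gives
\begin{equation}\label{Gam}
\Gamma_N=dD_N\log\frac{\jb N}N+d|B|\int_0^N\frac{s^{d-1}}{1+s^2}ds-d\int_0^N\frac{s\Delta(s)}{1+s^2}ds .
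\end{equation}
By Lemma \ref{LEM:lat}, $\Gamma_N=O(N^d\eta\log N)$, while $\mathcal R_N$, $\Delta(N)$ and $\mathcal M_N$ are $O(N^d\eta)$. So \eqref{master} proves (ii) for $\Psi_N$. By \eqref{main}, $\log Z_{K,N}=\Psi_N+O((\log N)^2)$, which completes (ii).

Now let $d\le2$. Then $N^d\eta^2\le N^{-2/3}$. By Lemma \ref{LEM:lat}(iii) and \eqref{Poh}, the second term on the right of \eqref{master} is $\Delta(N)\cF(S)/|B|+o(1)$. Hence
\[
\Psi_N=\frac{D_N}{|B|}\cF(S)+\frac{\Gamma_N-S\mathcal M_N}2+o(1).
\]

If $d=1$, then $\mathcal M_N\les N^{-1}\log N$. Stirling's formula and $\prod_{n\ge1}(1+n^{-2})=\pi^{-1}\sinh\pi$ give $\Gamma_N\to\log(2\sinh\pi)$.

If $d=2$, then $\dl_n=N^{-2}$, so $\mathcal M_N=1+O(\eta)$ by \eqref{ELc} and Lemma \ref{LEM:lat}(ii). Formula \eqref{Gam} and the same summation by parts for $\s_N$ give
\begin{align*}
\Gamma_N&=\pi\log(1+N^2)+\pi-\int_0^N\frac{2s\Delta(s)}{1+s^2}ds+o(1),\\
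\s_N&=\pi\log(1+N^2)+\int_0^N\frac{2s\Delta(s)}{(1+s^2)^2}ds+o(1).
\end{align*}
Both integrals converge as the upper limit tends to infinity, by Lemma \ref{LEM:lat}(i). Thus $(\Gamma_N-S)/2\to\gamma_2$, which proves (iii).\qed

\appendix
\section{The optimizer for Bernstein's inequality}\label{APP}

We prove Proposition \ref{PROP}. Let $\cC$ be the set of non-negative, radial, non-increasing functions of norm one in $L^2(B)$. Recall that convolutions of such functions are radial and non-increasing. Define $\Phi:\cC\to\cC$ by
\[
\Phi(g)=\frac{\ind_B(g*g*g)}{\|\ind_B(g*g*g)\|}.
\]
The Perron--Frobenius argument for odd functions used below is familiar from the theory of ground states; see \cite{FLS,FW} for nonlocal versions.

\begin{lemma}\label{LEM:spec}
Let $g\in\cC$ be a fixed point of $\Phi$, and let $\Lambda=J(g)$. Then $g$ is positive and Lipschitz on $B$. The operator $T_gh=\ind_B(g*g*h)$ on $L^2(B)$ is compact and non-negative, with $T_gg=\Lambda g$ and $T_g(\xi_jg)=\frac\Lambda3\xi_jg$. Its norm on $\{g,\xi_1g,\dots,\xi_dg\}^\perp$ is less than $\Lambda/3$.
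\end{lemma}

\begin{proof}
We have $g*g*g=\Lambda g$ on $B$, so $g$ is continuous on $B$. If $g>0$ for $|\xi|<s$, then $g*g*g>0$ for $|\xi|<3s$. Hence $g\ge g(1)>0$. Since $g$ is bounded and of bounded variation, $W=g*g$ is Lipschitz, and so is $g$ on $B$. Moreover, $W$ is the sum of $g(1)^2\ind_B*\ind_B$ and a radial non-increasing function. It is therefore strictly decreasing in $|\xi|\in[0,2]$. The operator $T_g$ is non-negative because $\check W=\check g^{\,2}\ge0$. The identity $\xi_j(g*g*g)=3W*(\xi_jg)$ gives the eigenfunctions $\xi_jg$.

For a unit vector $e$, let $\xi\mapsto\bar\xi$ be the reflection in $e^\perp$, and let $B_e=\{|\xi|<1,\ \xi\cdot e>0\}$. On functions that are odd under this reflection, $T_g$ acts as the operator on $L^2(B_e)$ with the strictly positive kernel $W(\xi-\xi')-W(\xi-\bar\xi')$. It has the positive eigenfunction $(\xi\cdot e)g$. By the Perron--Frobenius theorem, its norm is $\Lambda/3$, and this eigenvalue is simple.

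Suppose that $h\ne0$ is real, orthogonal to $g$ and to every $\xi_jg$, and satisfies $T_gh=\beta h$ with $\beta\ge\Lambda/3$. By the previous paragraph, the odd part of $h$ under every reflection vanishes. So $h$ is radial. It is also Lipschitz on $B$, because $W$ is Lipschitz. We may assume $h(1)\ge0$.

Let $d\Sigma$ be the surface measure on $\partial B$, and let $\zeta=-\partial_1h$ in the interior of $B$. Differentiating $\beta h=W*(\ind_Bh)$ gives
\begin{equation}\label{diff}
(\beta-T_g)\zeta=h(1)\,W*(\xi_1d\Sigma).
\end{equation}
Both sides are odd in $\xi_1$. Pairing each point of $\partial B$ with its reflection shows that $W*(\xi_1d\Sigma)>0$ on $B_{e_1}$.

If $\beta>\Lambda/3$, the Neumann series for $(\beta-T_g)^{-1}$ gives $\zeta\ge0$ on $B_{e_1}$. If $\beta=\Lambda/3$, pairing \eqref{diff} with $\xi_1g$ gives $h(1)=0$. Then $\zeta$ is a multiple of $\xi_1g$, and after changing the sign of $h$ if necessary, we again have $\zeta\ge0$ on $B_{e_1}$. In both cases $h$ is non-increasing with $h(1)\ge0$. So $h\ge0$, which contradicts $h\perp g$.
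\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP}]
On real even functions, $J(g)=(2\pi)^{-d}\int\check g^{\,4}dx$ is convex, with gradient $4\,\ind_B(g*g*g)$. For $g\in\cC$ we have $\|\ind_B(g*g*g)\|\ge J(g)$, and so
\[
J(\Phi(g))\ge J(g)+2J(g)\|\Phi(g)-g\|^2 .
\]
Along an orbit of $\Phi$, therefore, $J$ is non-decreasing and the distance between successive terms tends to zero. From its second term on, the orbit consists of uniformly bounded monotone functions. It is precompact by Helly's theorem, so it accumulates at a fixed point $g$.

On radial functions, the derivative of $\Phi$ at $g$ is $3\Lambda^{-1}T_g$ followed by the projection onto $g^\perp$. Its norm is less than $1$ by Lemma \ref{LEM:spec}. Hence each fixed point attracts a neighborhood, and every orbit converges. The basins of attraction are open and disjoint, and they cover the connected set $\cC$. So there is exactly one fixed point $q$, and $J\le J(q)$ on $\cC$.

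Let $h^*$ denote the symmetric decreasing rearrangement of $h$. For non-negative functions, the Brascamp--Lieb--Luttinger inequality \cite{BLL} gives
\begin{equation}\label{BLL}
\jb{h_1*h_2,h_3*h_4}\le\jb{h_1^**h_2^*,h_3^**h_4^*}.
\end{equation}
Thus $J(g)\le J(|g|)\le J(|g|^*)$, and $J(q)=C_B$. Together with Lemma \ref{LEM:spec}, this proves everything except (i).

Let $g$ be as in (i). Then $|g|^*$ maximizes $J$ on $\cC$. It is therefore a fixed point, and so $|g|^*=q$. Consequently $|g|=q(1)\ind_B+h$, where $h\ge0$ is supported in $B$ and $h^*=q-q(1)\ind_B$. Expand $J(|g|)=J(q)$ multilinearly. Equality must hold in \eqref{BLL} for each of the resulting terms. In particular,
\[
\int h\,(\ind_B*\ind_B*\ind_B)\,d\xi=\int h^*\,(\ind_B*\ind_B*\ind_B)\,d\xi .
\]
The function $\ind_B*\ind_B*\ind_B$ is strictly decreasing in $|\xi|$ on $B$. Indeed, its $\xi_1$-derivative is $-(\ind_B*\ind_B)*(\xi_1d\Sigma)$, which is negative on $B_{e_1}$. Almost all level sets of $h$ are thus centered balls, up to null sets. Hence $h=h^*$ and $|g|=q$.

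The Euler--Lagrange equation $C_Bg=\ind_B(g*g*g)$ shows that $g$ is continuous on $B$. So $g=e^{i\theta}q$ with $\theta$ continuous. The continuous functions $|g*g|\le q*q$ have the same $L^2$-norm, so they coincide. By the equality case of the triangle inequality,
\[
\theta(\xi)+\theta(\xi')-2\theta\Big(\frac{\xi+\xi'}2\Big)\in2\pi\Z\qquad\text{for }|\xi|,|\xi'|<1 .
\]
By continuity the left-hand side vanishes, so $\theta$ is affine. Finally, $g(-\xi)=\overline{g(\xi)}$ gives $e^{i\theta(0)}=\pm1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb, J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974).
\bibitem{BL} H.~Brezis, E.~H.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{BS} D.~Brydges, G.~Slade, \emph{Statistical mechanics of the 2-dimensional focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 182 (1996).
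\bibitem{CK} S.~Chatterjee, K.~Kirkpatrick, \emph{Probabilistic methods for discrete nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 65 (2012).
\bibitem{ER} R.~S.~Ellis, J.~S.~Rosen, \emph{Laplace's method for Gaussian integrals with an application to statistical mechanics}, Ann. Probab. 10 (1982).
\bibitem{FW} M.~M.~Fall, T.~Weth, \emph{Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations}, arXiv:2310.10577.
\bibitem{FLS} R.~L.~Frank, E.~Lenzmann, L.~Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, arXiv:1302.2652.
\bibitem{GRR} A.~Garsia, E.~Rodemich, H.~Rumsey, \emph{On some extremal positive definite functions}, J. Math. Mech. 18 (1969).
\bibitem{GLLOW} D.~Greco, G.~Li, R.~Liang, T.~Oh, Y.~Wang, \emph{Optimal divergence rate of the focusing Gibbs measures}, arXiv:2310.08783.
\bibitem{GOTT} D.~Greco, T.~Oh, L.~Tao, L.~Tolomeo, \emph{Critical threshold for weakly interacting log-correlated focusing Gibbs measures}, arXiv:2412.09790.
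\bibitem{GW} D.~Greco, Y.~Wang, \emph{Phase transition for weakly interacting focusing Gibbs measures with harmonic potential}, arXiv:2607.11608.
\bibitem{Led} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.
\bibitem{OST} T.~Oh, K.~Seong, L.~Tolomeo, \emph{A remark on Gibbs measures with log-correlated Gaussian fields}, arXiv:2012.06729.
\bibitem{OSoT} T.~Oh, P.~Sosoe, L.~Tolomeo, \emph{Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus}, Invent. Math. 227 (2022).
\bibitem{Rider} B.~Rider, \emph{On the $\infty$-volume limit of the focusing cubic Schr\"odinger equation}, Comm. Pure Appl. Math. 55 (2002).
\bibitem{SS} K.~Seong, P.~Sosoe, \emph{Central limit theorem for the focusing $\Phi^4$ measure in the infinite volume limit}, arXiv:2411.07840.
\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.
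\bibitem{SC} \emph{Soliton condensation for focusing NLS}, Parts I and II, arXiv:2612.23113 and arXiv:2612.22922.
\end{thebibliography}
\end{document}
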